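# Densest packings of equal disks on the square torus: a sharp bound and infinitely many exact solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an upper bound for the density of N ≥ 14 equal disks on the square flat torus that is attained exactly for N = 15, 209, 2911, …. Optimal packings were previously known only for N ≤ 8. The bound proves two conjectures of Connelly, Funkhouser, Kuperberg and Solomonides: their packing Markov constant is bounded, and their rigid Type II convergent packings are optimal. For large N we also prove the optimality of their rigid Type I family and of a third family, and an asymptotically sharp form of the Connelly–Dickinson density gap conjecture. No proof uses a computer.

## 1. Introduction

A *packing* of N disks on a flat torus of area A is a periodic planar set with N points per period and all mutual distances at least 1. Its density is πN/(4A), and its *excess* is

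$$E=A-\tfrac{\sqrt3}{2}N .$$

The theorem of Thue and Fejes Tóth says that E ≥ 0. Let A_N be the least area of a square torus carrying a packing of N disks, and let E_N and δ_N be the corresponding excess and density.

### Previous results

The value of A_N was found by Melissen [7] for N ≤ 4, by Dickinson, Guillot, Keaton and Xhumari [5] for N = 5, and by Musin and Nikitenko [8] for N = 6, 7, 8. Brandt, Dickinson, Ellsworth, Kenkel and Smith [1] treated N ≤ 4 on all flat tori. To my knowledge, no case N ≥ 9 on the square torus had been solved.

Connelly, Funkhouser, Kuperberg and Solomonides [4] proved that E_N > 0 and introduced the *Markov constant*

$$M(N)=\frac{\pi/2}{N(\pi/\sqrt{12}-\delta_N)}=\frac{3}{2E_N}+\frac{\sqrt3}{N}.$$

They conjectured that M(N) is bounded, that is, π/√12 − δ_N ≥ c/N for some c > 0. They proved the bound 6.25 for the special class of rigid grid-like lattice packings with N > 2. They also conjectured that two infinite families of lattice packings are optimal.

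To describe these families, take w₁, w₂ ∈ ℤ² with |det(w₁,w₂)| = N. Put w₃ = −w₁ − w₂ and nᵢ = |wᵢ|². The lattice spanned by w₁ and w₂ contains Nℤ². If w₁ is a shortest vector, rescaling gives a packing on the square torus of area N²/n₁. Define integers x_k, y_k by x_k + y_k√3 = (2+√3)^k, and let j ≥ 1.

| Family | N | w₁, w₂ | (n₁,n₂,n₃) |
|---|---|---|---|
| F₁ | y_{2j+1} = 15, 209, 2911, … | (y_{j+1}, y_j), −(y_j, y_{j+1}) | (n, n, n+1) |
| F₂ | 2y_{2j+1} = 30, 418, … | those of F₁, times 1+i | (n, n, n+2) |
| F₂′ | y_{2j} = 4, 56, 780, … | (0, −2y_j), (x_j, y_j) | (n, n+1, n+1) |
| F₃ | 3y_{2j} = 12, 168, … | (3y_j, x_j), (−3y_j, x_j) | (n, n, n+3) |

The families conjectured to be optimal in [4] are F₁ (rigid Type II convergents) and F₂ (rigid Type I convergents).

On the triangular torus, the density gap conjecture of Connelly and Dickinson ([3]; in this form, [4, §1]) says that the density is at most (π/√12)·N/(N+1) unless N has the form a² + ab + b². In [3] this was proved for jammed packings whose contact graph consists of rhombi, or of triangles and one strip of rhombi.

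### New results

Uniqueness below is up to isometry of the torus, and C denotes absolute constants.

**Theorem 1.** For every N ≥ 14,

$$A_N\ \ge\ A^*(N):=\frac{3N^2}{2\sqrt{3N^2+1}-1}.$$

Equality holds if and only if N ∈ F₁, and then the listed packing is the unique densest packing. For all other N ≥ 14 we have E_N > 1/4. Consequently M(N) ≤ M(15) = 6.240… for all N ≥ 14, and M is bounded.

**Theorem 2.** For all sufficiently large N:

(a) If N belongs to none of the four families, then E_N > √3/2 − C/log N.

(b) If N ∈ F₂ ∪ F₃, the listed packing is the unique densest packing.

Along F₁, F₂, F₂′, F₃ the excess E_N tends to 1/4, 1/2, 1/2, 3/4 respectively. Thus the limit points of M(N) greater than √3 are exactly 6, 3 and 2.

**Theorem 3.** Consider a packing on any flat torus whose shortest period has length L ≥ 2. If E ≤ √3/2 − C/log L, then every Delaunay edge has length 1 + O(1/log L), and every vertex of the Delaunay triangulation has degree six.

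The constant √3/2 is sharp, as one sees by removing a disk from a hexagonal packing.

**Theorem 4.** If N is sufficiently large and not of the form a² + ab + b², every packing of N disks on a triangular torus has density at most

$$\frac{\pi}{\sqrt{12}}\cdot\frac{N}{N+1-C/\log N}.$$

I have not computed the threshold in Theorem 2, so finitely many members of F₂ and F₃ remain undecided. Theorem 4 does not prove the exact density gap conjecture.

### Method

The strategy resembles that of [1]: restrict the embedded graph by Euler's formula and forbidden vertex patterns, then apply rigidity to the surviving graphs. To handle unbounded N, we use the Delaunay triangulation instead of the contact graph, and we forbid a pattern by showing that it wastes too much area. We then prove a nonlinear rigidity inequality strong enough to give global optimality.

## 2. Delaunay triangles

Throughout, E < √3/2. We begin as in the proof of Thue's theorem in [2]. Fix a periodic Delaunay triangulation of the points. Its circumdisks contain no points in their interiors, so the two angles opposite any edge sum to at most π. On the torus it has 2N triangles and average degree six.

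Every circumradius is less than 1. Otherwise we could add a point and its translates and obtain a packing of negative excess. Hence all sides lie in [1,2), and all angles lie in (π/6, 2π/3). Considering the largest angle shows that every triangle has area at least T = √3/4. Put

$$e(\Delta)=\frac{\operatorname{area}\Delta}{T}-1\ge0,\qquad \mathcal E=\sum_\Delta e(\Delta)=\frac{4E}{\sqrt3}.$$

The *stretch* of an edge of length ℓ is σ = ℓ² − 1 ∈ [0,3). Let S be the sum of the stretches of all edges on the torus. For a triangle with stretches σ₁, σ₂, σ₃, Heron's formula gives

$$X:=16\,\mathrm{area}^2=3(1+e)^2=3+2\sum\sigma_i-\sum\sigma_i^2+2\sum_{i<k}\sigma_i\sigma_k. \tag{1}$$

For 0 ≤ σ ≤ 2 define

$$h(\sigma)=\sqrt{1+\sigma(2-\sigma)/3}-1 .$$

This function is concave, satisfies 0 ≤ h(σ) ≤ σ/3, and has maximum h(1) = 2/√3 − 1 = 0.1547….

**Lemma 5.**

(a) If all three stretches of Δ are at most 2, then e(Δ) ≥ h(σ₁) + h(σ₂) + h(σ₃).

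(b) An edge of stretch σ ≥ 1 borders a triangle with e ≥ 2√(σ/3) − 1 ≥ h(1).

*Proof.* (a) Write hᵢ = h(σᵢ). Then 2hᵢ + hᵢ² = σᵢ(2−σᵢ)/3 and hᵢh_k ≤ σᵢσ_k/9. By (1), (1+Σhᵢ)² ≤ (1+e)².

(b) In one of the two adjacent triangles the opposite angle is at most π/2. The other two stretches of that triangle lie in the polygon {(a,b) ∈ [0,3]² : a + b ≥ σ − 1}. The function X is concave in (a,b). Its values at the vertices of the polygon are 4σ, 8σ − σ² and 15 + 14σ − σ². Hence X ≥ 4σ. ∎

If all stretches are at most σ* ∈ (0,1], then part (a) and the concavity of h give

$$S\le K\mathcal E,\qquad K=\frac{\sigma^*}{2h(\sigma^*)}=\frac32+O(\sigma^*). \tag{2}$$

## 3. Six-regular triangulations

Suppose every vertex has degree six. Give each triangle the metric of a unit equilateral triangle. The plane becomes a complete, simply connected flat surface, so the triangulation is isomorphic to the standard tiling with vertex lattice Λ. The periods act as orientation-preserving isometries without fixed points, hence as translations. They form a sublattice Γ ⊂ Λ of index N.

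Let B be the linear map sending each element of Γ to the corresponding period. The points of the packing can then be written

$$p(z)=Bz+u(z)\qquad(z\in\Lambda),$$

where u is Γ-periodic. Let ε₁, ε₂, ε₃ be unit vectors of Λ with sum zero. Put

$$b_i=B\varepsilon_i,\qquad D_iu(z)=u(z+\varepsilon_i)-u(z),\qquad G_i=\sum_{z\in\Lambda/\Gamma}|D_iu(z)|^2,$$

and G = G₁ + G₂ + G₃. If G = 0, the packing is a translate of the lattice BΛ.

The edges of *type i* are the vectors bᵢ + Dᵢu(z). Since ΣDᵢu = 0, their total stretch is

$$S_i=N(|b_i|^2-1)+G_i. \tag{3}$$

The *mean triangle*, with sides b₁, b₂, b₃, has area A/(2N). Weitzenböck's inequality says that the squared sides of a triangle sum to at least 4√3 times its area. Applied to the mean triangle, it gives S − G ≥ 2√3A − 3N, that is,

$$G\le S-\tfrac32\mathcal E. \tag{4}$$

Number the types so that |b₁| ≤ |b₂| ≤ |b₃|. The increments of u around a triangle sum to zero, so G₁ ≤ 2(G₂+G₃), or 3G₁ ≤ 2G. By (3) and (4),

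$$N\sum_i(|b_i|^2-|b_1|^2)=S-G-3(S_1-G_1)\le S+G\le 2S-\tfrac32\mathcal E. \tag{5}$$

Now let the torus be square, with side L = √A. Since NΛ ⊂ Γ, we have bᵢ = (L/N)wᵢ with wᵢ ∈ ℤ² and |det(w₁,w₂)| = N. Put

$$n_i=|w_i|^2,\qquad t=n_1+n_2+n_3,\qquad m=t-3n_1,\qquad \nu=\tfrac12\sum_{i<k}(n_i-n_k)^2\le m^2 .$$

The integer t is even, because w₁ + w₂ + w₃ = 0. Heron's formula for the triangle with sides wᵢ reads

$$t^2-12N^2=4\nu. \tag{6}$$

The left side of (5) equals mA/N ≥ m√3/2. So whenever (2) applies,

$$m\le\tfrac{2}{\sqrt3}\left(2K-\tfrac32\right)\mathcal E. \tag{7}$$

**Lemma 6.** Let N ≥ 14 and m ≤ 3. Then N and (n₁,n₂,n₃) are as in a row of the table. If the triple is (n,n,n+m), then ε₁ and ε₂ each generate Λ/Γ, and the triple determines (w₁,w₂) up to a symmetry of ℤ².

*Proof.* The nonnegative solutions of x² − 3y² = 1 are the pairs (x_k,y_k). We have x_k ≡ 2^k (mod 3), and x_k is even for odd k. Apply (6) to each possible value of (n₂−n₁, n₃−n₁).

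- (0,0) is impossible, since √3 is irrational.
- (0,1) and (1,1) give ν = 1, so t = 2x_k and N = y_k. Since t ≡ m (mod 3), k is odd in the first case and even in the second.
- (0,2) gives (t/2)² − 3N² = 4. Reducing modulo 4 shows that t/2 and N are even. So t = 4x_k and N = 2y_k, and t ≡ 2 (mod 3) makes k odd.
- (1,2) gives (t/2)² − 3N² = 3. This forces N² ≡ −1 (mod 3), which is impossible.
- (0,3) gives t = 6x_k, N = 3y_k and n₁ = 2x_k − 1. A sum of two squares is not 3 modulo 4, so k is even.

Now let the triple be (n,n,n+m), so that 2w₁·w₂ = m − n. Suppose a prime q divides the vector w₁ or w₂. Then q² divides n, and q divides m, so q = m. If q = 2, then 4 divides both n and 2 − n, which is impossible. If q = 3, then |w₃|² ≡ 3 (mod 9), which is also impossible. So w₁ and w₂ are primitive. Hence b₁ and b₂ have order N modulo Lℤ², and ε₁ and ε₂ each generate Λ/Γ.

Finally, regard the wᵢ as Gaussian integers. Up to conjugation, two pairs with the same triple differ by a complex factor of modulus 1. The norm of gcd(w₁,w₂) divides m, so it is 1 or 2. There is only one Gaussian ideal of each of these norms, so the factor is a unit. ∎

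## 4. Excess at most 1/4 determines the graph

**Proposition 7.** If a packing of N ≥ 14 disks on a square torus has E ≤ 1/4, then every vertex has degree six and every stretch is less than 0.56.

*Proof.* We have 𝓔 ≤ 1/√3 < 0.578 and L > 2√3. By Lemma 5(b), every stretch is less than 1.87. Thus Lemma 5(a) applies to every triangle. Moreover, all edges are shorter than √3, so two distinct lifts of a vertex are not adjacent and have no common neighbour.

Put

$$d(\sigma)=\arccos\frac{1-\sigma}{2}-\frac\pi3,\qquad \kappa=\frac{12h(1)}{\pi}=0.5909\ldots$$

Note that κπ/3 = 4h(1) > 0.618 > 𝓔. We use three facts.

(i) *An angle θ opposite an edge of stretch σ is at most π/3 + d(σ).* Indeed, if the other sides are a and b, then 1 + σ = (a−b)² + 2ab(1−cos θ) ≥ 2 − 2cos θ.

(ii) *For σ ≤ 1 we have 2h(σ) ≥ κd(σ).* Indeed, h = sin(π/3+d)/sin(π/3) − 1 is concave in d, and equality holds at d = 0 and d = π/6.

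(iii) *The triangles Δ, Δ′ on an edge of stretch σ ∈ [1,2] satisfy e(Δ) + e(Δ′) ≥ κd(σ).* By Lemma 5, their sum is at least h(σ) + 2√(σ/3) − 1. This function is concave, while κd is convex on [1,2]. The two agree at σ = 1, and at σ = 2 their values are 0.632… and 0.618….

**Step 1: at most one edge has stretch greater than 1.** Suppose there are two. If they have no triangle in common, then (iii) gives 𝓔 ≥ κπ/3, a contradiction.

If they lie in one triangle and have stretches σ₁, σ₂, then (1) gives X ≥ 3 + 2(σ₁+σ₂) − (σ₁−σ₂)² ≥ 7. That triangle has e > 0.527. By Lemma 5(a), the triangles across the two edges contribute at least 2h(1.87) > 0.07 in total. This is again too much.

**Step 2: all degrees are six.** Suppose v has degree at most five. Call the edges opposite v, in the triangles at v, its *rim edges*. They are distinct on the torus, because distinct lifts of v have no common neighbour. The angles at v sum to 2π, so (i) gives

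$$\sum_{\text{rim}}d(\sigma)\ge\pi/3 .$$

If all rim stretches are at most 1, then Lemma 5(a) and (ii) give 𝓔 ≥ κπ/3.

Otherwise exactly one rim edge PQ has stretch greater than 1. Let its triangles be Δ = vPQ and Δ′ = v′PQ. No other rim edge coincides on the torus with a side of Δ or Δ′. For vP and vQ this is clear. If Pv′ were a translate of a rim edge, then P and v′ would form a triangle with a lift of v, necessarily v itself. Then P would have degree three, which is impossible since all angles are less than 2π/3. The same applies to Qv′.

We may therefore apply (iii) to Δ and Δ′, and Lemma 5(a) with (ii) to all other triangles. This again gives 𝓔 ≥ κπ/3. So all degrees are at least six, and since their average is six, all equal six.

**Step 3: all stretches are less than 0.56.** Section 3 now applies. The edges of stretch at most 1 have total stretch at most 𝓔/(2h(1)) < 1.88. Hence S < 3.75, and (3) gives |bᵢ|² < 4/3. A sum of at most three vectors ±bᵢ is therefore shorter than L. So distinct vertices at graph distance at most three in the plane are distinct on the torus.

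Let PQ be a longest edge, with stretch σ and opposite angles γ, γ′. Put σ̂ = min(σ,1). Consider the following thirteen edges:

- the edge PQ;
- the four other sides of its two triangles, whose total stretch we call U;
- the eight edges of the cycle formed by the remaining neighbours of P and Q.

These edges are distinct on the torus, and all except possibly PQ have stretch at most 1.

Let σ_a, σ_b be the stretches of the sides enclosing γ, and put ξ = σ̂ − σ_a − σ_b ≤ 1. The cosine rule gives cos γ ≤ (1−ξ)/2. Also γ ≥ π/3, since PQ is longest. Therefore

$$\gamma-\pi/3\ \ge\ \tfrac12-\cos\gamma\ \ge\ \xi/2 .$$

Adding the same bound for γ′ gives γ + γ′ − 2π/3 ≥ σ̂ − U/2.

The eight angles at P and Q opposite the cycle edges sum to 2π + γ + γ′. By (i), the values of d on the cycle sum to at least γ + γ′ − 2π/3. Lemma 5(a) and (ii) now give

$$\mathcal E\ \ge\ 2h(\sigma)+2h(1)U+\kappa(\hat\sigma-U/2)\ \ge\ 2h(\sigma)+\kappa\hat\sigma .$$

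If σ ≥ 1, the right side exceeds 0.59. If 0.56 ≤ σ ≤ 1, it exceeds 0.583, because h(0.56) > 0.1264. Both are impossible. ∎

## 5. A nonlinear rigidity theorem

Connelly and Dickinson [3] showed that a rhombic lattice packing is jammed when each of its two contact directions visits every disk in a single closed tour. The next proposition is a quantitative version.

**Proposition 8.** Suppose that the triangulation is six-regular with all stretches at most 1, that ε₁ and ε₂ each generate Λ/Γ, and that

$$|b_1|=|b_2|=1,\qquad |b_3|^2=1+s,\qquad 0<s\le 1/17 .$$

Then G = 0 in each of the following cases:

(a) S ≤ 1.3;

(b) S ≤ 2.9, and s and G are smaller than a suitable absolute constant.

*Proof.* Put R = G₁ + G₂. By (3), S₁ + S₂ = R and S₃ = Ns + G₃. For an edge of type 3 write τ = σ − s. Then τ ≥ −s and Στ = G₃. Let τ* be the largest value of τ.

**The tours.** For i = 1, 2 let fᵢ = bᵢ·u. The packing condition |bᵢ + Dᵢu| ≥ 1 gives Dᵢfᵢ ≥ −|Dᵢu|²/2. The values of Dᵢfᵢ sum to zero, and the edges of type i form one cycle through all vertices. Hence

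$$\sum|D_if_i|\le G_i,\qquad \max f_i-\min f_i\le G_i/2. \tag{8}$$

Since b₃ = −b₁ − b₂, we have τ = −2D₃f₁ − 2D₃f₂ + |D₃u|². Therefore

$$\tau^*\le R+\max|D_3u|^2\le G. \tag{9}$$

**The area constraint.** Consider a triangle whose side of type i has stretch σᵢ. Put ρ = σ₁ + σ₂ and τ = σ₃ − s. Let X₀ = 3 + 2s − s² be the value of X for the mean triangle. By (1),

$$X-X_0=\lambda+2\rho\tau-\tau^2-(\sigma_1-\sigma_2)^2,\qquad \lambda:=2(1+s)\rho+2(1-s)\tau .$$

Put ζ = √X − √X₀. The average area of the triangles equals the area of the mean triangle, so Σζ = 0. Hence Σ(X−X₀) = Σζ², and

$$\sum_\Delta\lambda=\sum_\Delta\left[\zeta^2-2\rho\tau+\tau^2+(\sigma_1-\sigma_2)^2\right]. \tag{10}$$

We claim that

$$|\zeta|\le\frac{(1+s)\rho+|\tau|}{\sqrt3}.$$

The Gram matrix of a triangle depends linearly on its squared sides, and √det is concave on positive definite 2×2 matrices. So √X is concave in the stretches, and ζ ≤ λ/(2√X₀). This gives the upper bound. For the lower bound, (1) gives X ≥ 3 + 2σ₃ − σ₃². The square root of this expression has derivative in [0, 1/√3] on [0,1], so ζ ≥ −|τ|/√3. This proves the claim.

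Since −s ≤ τ and s ≤ 1/17, we have

$$\tfrac23(1+s)\rho|\tau|-2\rho\tau\le3s\rho,\qquad \tfrac13(1+s)^2\rho^2+(\sigma_1-\sigma_2)^2\le1.4(\sigma_1^2+\sigma_2^2).$$

The bracket in (10) is therefore at most 1.4(σ₁²+σ₂²) + 3sρ + (4/3)τ².

Each edge lies in two triangles. Over the edges of types 1 and 2 we have Σσ² ≤ R². Over those of type 3 we have Στ² = Σστ − sG₃ ≤ τ*S₃ − sG₃. Thus (10) gives

$$2(1+s)R+2(1-s)G_3\le1.4R^2+3sR+\tfrac43(\tau^*S_3-sG_3),$$

and consequently

$$(2-s)\,G\le1.4R^2+\tfrac43\,\tau^*S_3. \tag{11}$$

**Case (a).** By (9) and (11),

$$(2-s)G\le1.4\,G(R+S_3)=1.4\,GS\le1.82\,G.$$

Since 2 − s > 1.94, we get G = 0.

**Case (b).** The unit vectors b₁, b₂ are uniformly independent, since b₁·b₂ = (s−1)/2. By (8), every increment of u is O(R). So (9) gives τ* ≤ R + O(R²).

Next we show that G₃ = R + O(R²), by the summation by parts familiar from Korn's inequality. We have

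$$G_3=R+2\sum_z D_1u(z)\cdot D_2u(z+\varepsilon_1).$$

The last sum is a linear combination, with bounded coefficients, of the four sums

$$J_{ik}=\sum_z D_1f_i(z)\,D_2f_k(z+\varepsilon_1),\qquad i,k\in\{1,2\}.$$

If i = 1 or k = 2, then (8) gives |J_{ik}| ≤ R²/2. For the remaining sum, expanding and shifting the variable gives

$$J_{21}=\sum_z D_2f_2(z)\,D_1f_1(z+\varepsilon_2),$$

so the same bound holds. Hence G = 2R + O(R²), and (11) becomes

$$(4-2s)R\le\tfrac43\cdot2.9\,R+O(R^2).$$

As (4/3)·2.9 < 4, this forces R = 0 when s and R are small. Then u is constant and G = 0. ∎

## 6. Proof of Theorem 1

Put t₀ = 2√(3N²+1). Then

$$A^*(N)=\frac{t_0+1}{4}-\frac{3}{4(t_0-1)},\qquad t_0-2\sqrt3N=\frac4{t_0+2\sqrt3N}<\frac3{t_0-1}.$$

Hence A*(N) < √3N/2 + 1/4.

Consider a packing with N ≥ 14 and E ≤ 1/4. By Proposition 7, it is six-regular and (2) holds with K < 2.22. Since 𝓔 ≤ 1/√3, we obtain S < 1.3, and (7) gives m ≤ 1.96. By Lemma 6, N ∈ F₁ and the triple is (n,n,n+1). By (6), t = t₀, so n = (t₀−1)/3 ≥ 17.

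In particular, if N ∉ F₁, then E_N > 1/4 and A_N > A*(N).

Let N ∈ F₁. The listed packing has area N²/n = A*(N). Take any packing on a square torus of area at most A*(N), and dilate it to area exactly A*(N). The argument above applies to the dilated packing and gives

$$|b_1|=|b_2|=1,\qquad |b_3|^2=1+1/n,\qquad S<1.3 .$$

By Lemma 6 and Proposition 8(a), the dilated packing is the listed one, up to isometry. It contains two points at distance exactly 1, so the dilation factor was 1. This proves optimality and uniqueness.

For N = y_k ∈ F₁, substitution gives M(N) = 6/(1 − 2(2−√3)^k). This is largest at k = 3, where it equals 6.240…. For all other N ≥ 14 we have M(N) < 6 + √3/14 < 6.13. The thirteen values M(1), …, M(13) are finite because E_N > 0 [4]. ∎

## 7. Proof of Theorem 3

We show that the excess inside a well-chosen circle is close to an integer multiple of √3/2. Developing the triangles along the circle is a form of the Burgers circuit of dislocation theory [6]. All implied constants are absolute. We may assume L is large, since otherwise a large C makes the hypothesis vacuous.

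**Choice of circle.** Fix a triangle Δ₀ and put the origin in it. Let c(r) be the sum of e(Δ) over the planar triangles meeting the annulus r − 2 ≤ |x| ≤ r + 2.

Triangles have diameter less than 2. So the triangles counted for 3 ≤ r ≤ L/2 − 5 are all distinct on the torus, and each is counted on an r-interval of length at most 6. Hence

$$\int_3^{L/2-5}c(r)\,dr\le6\mathcal E<12 .$$

We can therefore choose r in this range such that c = c(r) satisfies

$$\eta:=rc=O(1/\log L).$$

We can also require that the circle of radius r avoids all vertices and crosses edges transversally.

Since c < h(1), Lemma 5(b) shows that every triangle meeting the circle has all stretches less than 1. By Lemma 5(a), its stretches are then O(e(Δ)).

**Development.** Let α be the counterclockwise arclength parametrization of the circle, starting on an edge. The edges cut it into arcs of length O(1), lying in successive triangles Δ₁, …, Δ_k. Put Δ_{k+1} = Δ₁ and e_j = e(Δ_j). Each triangle contains at most three arcs, so e₁ + … + e_k ≤ 3c.

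Choose orientation-preserving affine maps φ₁, …, φ_{k+1}, where φ_j sends Δ_j onto a tile of the unit equilateral tiling and consecutive maps agree on the common edge. Then φ_{k+1} = g∘φ₁ for an orientation-preserving symmetry g of the tiling.

Each derivative Dφ_j is within O(e_j) of a rotation. Consecutive derivatives agree on a nonzero vector, so they differ by O(e_j + e_{j+1}). After a rigid motion of the tiling, we may therefore assume that φ₁ fixes α(0) and that every Dφ_j equals I + O(c).

Let β be the curve equal to φ_j∘α on the jth arc, and put v = β − α. Then

$$|v'|=O(c),\qquad |v|=O(\eta).$$

The linear part of g is a rotation through a multiple of π/3 and equals I + O(c). So g is a translation by a lattice vector. That vector is v(2πr) = O(η), so it is zero. Thus φ_{k+1} = φ₁, and β is closed.

**The area of β.** Write [β] = ½∮β×β′ for the signed area. Integration by parts gives

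$$[\beta]-\pi r^2=\oint v\times\alpha'+\tfrac12\oint v\times v'=r\oint v'\cdot\alpha'+O(\eta^2).$$

Here we used v×α′ = −r v·α″. Now 2v′·α′ = (|β′|² − 1) − |v′|², and |β′|² − 1 = O(e_j) on the jth arc. Hence

$$[\beta]-\pi r^2=O(rc+r^2c^2)=O(\eta). \tag{12}$$

**Integrality.** Let μ be the function equal to T/area(Δ) on each triangle Δ, and let 𝔻 be the disk bounded by α. We claim that

$$\int_{\mathbb D}\mu-[\beta]\in2T\,\mathbb Z. \tag{13}$$

Let z_j be the endpoint of the jth arc, and let a_j be an endpoint of the edge containing z_j, with indices modulo k. Close the jth arc inside Δ_j by the segments z_j → a_j → a_{j−1} → z_{j−1}. Since det Dφ_j = μ on Δ_j, the integral of μ times the winding number of this loop equals the signed area of its image under φ_j.

As chains, the loops sum to α − P, where P is the closed edge path through the a_j. Their images sum to β − P′, where P′ is a closed edge path in the tiling with the same number of edges as P. The left side of (13) therefore equals

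$$T\Big(\sum_\Delta\operatorname{wind}(P,\Delta)-\sum_{\text{tiles }\Theta}\operatorname{wind}(P',\Theta)\Big).$$

A closed edge path is the boundary of the chain of triangles weighted by its winding numbers. Counting edges modulo 2 shows that each of the two sums has the parity of the number of edges of P. This proves (13).

**Conclusion.** By (12) and (13), the integral of 1 − μ over 𝔻 is within O(η) of an integer multiple of 2T = √3/2. The function 1 − μ is nonnegative and has integral E over the torus, in which 𝔻 embeds. So its integral over 𝔻 lies in [0,E].

If C is large enough, the hypothesis on E forces the multiple to be zero. Since Δ₀ ⊂ 𝔻, we get e(Δ₀) = O(1/log L).

The triangle Δ₀ was arbitrary. By Lemma 5, all stretches are O(1/log L). All angles are then close to π/3, so all degrees are six. ∎

## 8. Proofs of Theorems 2 and 4

**Proof of Theorem 2.** On a square torus L² ≥ √3N/2. Let N be large, and suppose that E ≤ √3/2 − C/log N for a suitable C. By Theorem 3, the triangulation is six-regular and (2) holds with K = 3/2 + o(1). Then (2), (4) and (7) give

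$$S\le2\sqrt3\,E+o(1),\qquad G=o(1),\qquad m\le4E+o(1). \tag{14}$$

Since 4E < 2√3 < 4, we have m ≤ 3. Lemma 6 now proves (a).

By (6), a listed packing has t = 2√3N + O(1/N). Its area is therefore

$$\frac{N^2}{n_1}=\frac{3N^2}{t-m}=\frac{\sqrt3}2N+\frac m4+O(1/N). \tag{15}$$

Let N be a large member of one of the families, and consider any packing at least as dense as the listed one. By (15) its excess is at most 3/4 + o(1), so (14) holds and m ≤ 3.

For large N, at most one positive integer t satisfies 0 < t² − 12N² ≤ 36. By the cases in Lemma 6, N and t determine the triple (n₁,n₂,n₃). So this packing has the same triple as the listed one. Now (14) and (15) give E_N = m/4 + o(1), which proves the assertions about limits.

If N ∈ F₂ ∪ F₃, first dilate the packing to the listed area N²/n. The same argument then gives

$$|b_1|=|b_2|=1,\qquad s=m/n=o(1),\qquad G=o(1),\qquad S\le\tfrac{3\sqrt3}2+o(1)<2.9 .$$

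By Lemma 6 and Proposition 8(b), the dilated packing is the listed one. As before, the dilation factor must be 1. This proves (b). ∎

**Proof of Theorem 4.** Let the period lattice be Lℤ[ω], where ω = e^{iπ/3}. Then L² = 2A/√3 ≥ N. Suppose that N is large and E ≤ √3/2 − C/log N for a suitable C. By Theorem 3 and (2), the triangulation is six-regular and S = O(1).

As in Section 3, bᵢ = (L/N)wᵢ, now with wᵢ ∈ ℤ[ω]. Define the integers nᵢ, t, m, ν as before. By (5), mL²/N = O(1), so ν ≤ m² = O(1).

The triangle with sides wᵢ has area √3N/4, so Heron's formula gives t² − 9N² = 4ν. For large N this forces t = 3N and ν = 0. Hence N = |w₁|² has the form a² + ab + b².

For every other large N we therefore have E > √3/2 − C/log N. The density equals (π/√12)·N/(N + 2E/√3), and the theorem follows. ∎
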